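# Semistable reduction of Fermat and Klein hypersurfaces in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coleman and McCallum determined the stable reduction of the cyclic quotients of Fermat curves. In higher dimension, the existence of semistable models in mixed characteristic is an open problem. In this paper we construct projective strictly semistable models, in every dimension and at every prime including 2, for three families: the Fermat hypersurfaces of squarefree degree, the Klein hypersurfaces of any degree, and the primitive cyclic quotients of Fermat hypersurfaces of any degree. The construction is explicit and does not change the generic fibre. For Fermat hypersurfaces we also find the Artin–Schreier components of the reduction and the action of inertia on them.

## 1. Introduction

Let $K$ be a complete discretely valued field with perfect residue field, and let $X$ be a smooth projective variety over $K$. A *strictly semistable model* of $X$ is a regular flat projective $\mathcal O_K$-scheme with generic fibre $X$ whose special fibre is a reduced divisor with simple normal crossings. We say that $X$ has *potentially semistable reduction* if it has such a model over a finite extension of $K$. The semistable reduction conjecture asserts that this is always so.

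The conjecture holds for curves [DM] and in residue characteristic zero [KKMS]. In residue characteristic $p$, de Jong [dJ] proves it after replacing $X$ by an alteration. Cossart and Piltant [CP] obtain regular models of surfaces, but their special fibres need not be reduced. The difficulty is wild ramification, and the basic wildly ramified example is the Fermat hypersurface
$$X_N^n:\quad x_0^N+\dots+x_{n+1}^N=0$$
at a prime $p$ dividing $N$. For $n=1$, Coleman and McCallum [CMc] computed the stable reduction of its cyclic quotients, and Curilla and Müller [CuM] computed its minimal regular model for odd squarefree $N$. We know of no earlier construction of semistable models at $p\mid N$ that works in every dimension.

**Theorem 1.1.** *Let $n\ge1$ and suppose that $p^2\nmid N$. Then $X_N^n$ over $\mathbb Q_p$ has potentially semistable reduction. If $N=p$ is odd, it has a strictly semistable model over*
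$$\mathbb Q_p(\theta,\pi),\qquad \theta^p=1+p,\qquad \pi^{2(p-1)}=1-\theta .$$
*This field has degree $2p(p-1)$ and does not depend on $n$.*

In particular, every smooth diagonal hypersurface of squarefree degree over a number field has potentially semistable reduction at every finite place. **We do not prove the conjecture for $X_N^n$ when $p^2\mid N$.** For two related families, however, no condition on the degree is needed.

**Theorem 1.2.** *For every $n\ge 1$ and every prime $p$, the following varieties over $\mathbb Q_p$ have potentially semistable reduction.*

1. *The Klein hypersurface $x_0^{d-1}x_1+x_1^{d-1}x_2+\dots+x_{n+1}^{d-1}x_0=0$, for every $d\ge3$.*
2. *The smooth toric compactifications (see 5.3) of the Fermat quotient*
$$w^N=y_0^{a_0}\cdots y_{n+1}^{a_{n+1}},\qquad y_0+\dots+y_{n+1}=0,$$
*for every $N$ and all integers $a_i$ prime to $N$ with sum zero.*

Theorem 1.2 is deduced from a general criterion.

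**Theorem 1.3.** *Let $\mathcal X$ be flat and projective over $\mathcal O_K$, with smooth generic fibre $X$ of dimension $n\geq 1$. Suppose that the geometric special fibre has only isolated hypersurface singularities, with Hessians of corank at most one. Then $X$ has potentially semistable reduction.*

We describe the shape of the reduction in Theorem 1.1. Write $N=pm$. One component is birational to a purely inseparable cover of $X_m^n$ of degree $p$. This cover has finitely many singular points, and they lie over $\mathbb F_p$-rational points of the hyperplane $\sum y_i=0$, where $y_i=x_i^m$. Over a singular point with exactly $r$ non-zero coordinates $x_i$, the geometric special fibre contains the affine hypersurface
$$Z^p-Z=q(U_1,\dots,U_{r-2})+X_1^m+\dots+X_{n+2-r}^m,$$
where $q$ is a nondegenerate quadratic form. The remaining components lie between these two kinds and come from a toric subdivision.

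The first model is an instance of Mori's degeneration of a hypersurface to a cyclic cover [Mo], used in mixed characteristic by Kollár [Ko]. Rescaling a singular residue class of an inseparable reduction to obtain an Artin–Schreier equation is a technique used for curves in [CMc], [CMu] and [Ts]. The closest work in higher dimension is that of Chen and Stapleton [CS, §2]. They treat the singularities of general $p$-cyclic covers for odd $p$ by weighted blow-ups, allowing quotient singularities. The use of [KKMS] for hypersurfaces transverse to toric strata is well known; see [HK]. The induction on clusters of roots in 4.4 is the usual one for hyperelliptic curves; see [DDMM].

In Section 2 we construct a semistable blow-up of affine space that treats blocks of variables together. This is what allows us to include $p=2$. In Section 3 we define the first model of $X_N^n$ and find its singular points. Section 4 analyses the singular residue classes. The theorems are proved in Section 5, where we also show that Fermat surfaces of prime degree and all Klein surfaces have potentially good reduction as algebraic spaces.

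**Notation.** We write $\mathcal O$, $\pi$, $k$ and $\operatorname{ord}$ for the valuation ring, a uniformizer, the residue field and the normalized valuation of $K$. These symbols change with $K$ when we enlarge it. A bar denotes reduction. Over $\mathbb Q_p$ we also use the valuation $v$ with $v(p)=1$. A form over $k$ is *nondegenerate* if its partial derivatives have no common non-zero zero over $\bar k$. For a quadratic form this says that the polar bilinear form is nondegenerate, also in characteristic 2.

## 2. Preliminaries ([CLS] and [KKMS])

### 2.1. Subdivisions of the orthant

A cone is *regular* if it is generated by part of a lattice basis. A subdivision of a cone is *projective* if its maximal cones are the domains of linearity of a concave piecewise linear function with integer slopes. Iterated star subdivisions are projective. We identify a ray with its primitive generator. We use two known results.

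**Theorem 2.1.**

1. ([CLS, Theorem 11.1.9]) *Every fan has a regular refinement, obtained by star subdivisions, that contains all regular cones of the given fan.*
2. ([KKMS, Chapter III, Theorem 4.1]) *Let $\Delta$ be a finite simplicial complex in $\mathbb R^l$ with rational vertices. For some $\nu\ge1$, the dilate $\nu\Delta$ has a triangulation into unimodular lattice simplices with the following property. There is a continuous rational piecewise linear function that is concave on each simplex of $\nu\Delta$ and has the new simplices as its domains of linearity there.*

Let $\mathbf e_0,\dots,\mathbf e_l$ be the standard basis of $\mathbb Z^{l+1}$. We call the $0$-th coordinate the *height*. For $h\in\mathbb Z_{>0}^l$ put
$$\rho_*=(1,h),\qquad \sigma_*=\langle\rho_*,\mathbf e_1,\dots,\mathbf e_l\rangle .$$

**Definition 2.2.** A regular projective subdivision $\Sigma$ of $\mathbb R_{\ge0}^{l+1}$ is *adapted to $h$* if

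- it refines the star subdivision at $\rho_*$;
- it contains $\sigma_*$ and all proper faces of the orthant;
- all its rays other than $\mathbf e_1,\dots,\mathbf e_l$ have height $1$.

Rays of positive height are called *vertical*.

**Lemma 2.3.** *If $l\le2$, every $h$ has an adapted subdivision. For any $l$ and $h$, some positive multiple $\nu h$ has one.*

*Proof.* For $l=1$, take the rays $\mathbf e_1$ and $(1,i)$ with $0\le i\le h_1$.

For $l=2$, perform star subdivisions at all $(1,i,j)$ with $1\le i\le h_1$ and $1\le j\le h_2$, starting with $\rho_*$. None of these lies on the boundary of the orthant, and only $\rho_*$ lies in $\sigma_*$. It remains to check that the maximal cones are regular.

A cone with three vertical rays lies over a lattice triangle with no lattice points except its vertices, so it is regular. A cone with one vertical ray is clearly regular. Consider the cone spanned by $\mathbf e_1$, $(1,i,j)$ and $(1,i',j')$ with $j<j'$. If $j'-j>1$, it contains the ray $(1,h_1,j+1)$ of the fan, which is impossible. Hence $j'-j=1$ and the cone is regular. The case of $\mathbf e_2$ is symmetric.

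For general $l$, apply Theorem 2.1(1) to the star subdivision at $\rho_*$. We obtain a regular projective fan $\Sigma_0$ containing $\sigma_*$ and the proper faces of the orthant. Each of its cones is a direct sum $\sigma'\oplus\sigma''$, where $\sigma'$ is spanned by vertical rays and $\sigma''$ by some of $\mathbf e_1,\dots,\mathbf e_l$.

Let $\Delta$ consist of the slices of the cones $\sigma'$ at height $1$, and choose $\nu$ and a triangulation as in Theorem 2.1(2). Subdivide each $\sigma'$ accordingly and add $\sigma''$ to the pieces. Since $\sigma''$ has height zero, the direct sum decomposition also holds in the lattice $\nu\mathbb Z\times\mathbb Z^l$. The new fan is therefore regular for this lattice, and its vertical rays have height $\nu$.

To see that it is projective, extend the function of Theorem 2.1(2) homogeneously to $\sigma'$ and constantly along $\sigma''$, and add a large multiple of a function for $\Sigma_0$. Cones with at most one vertical ray have not been subdivided. Dividing the height by $\nu$ gives a subdivision adapted to $\nu h$. ∎

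### 2.2. A semistable blow-up of affine space

Let $t=(t_1,\dots,t_l)$, where each $t_j=(t_{j,i})_i$ is a non-empty block of variables. Let $\Sigma$ be adapted to $h$.

**Lemma 2.4.** *There is a blow-up $\mathcal W\to\operatorname{Spec}\mathcal O[t]$ along an ideal with radical $(\pi,t)$ that is covered by the following charts. Choose a maximal cone $\sigma\in\Sigma$, and an index $i_j$ for each $j\ge1$ with $\mathbf e_j\notin\sigma$. The chart is*
$$\operatorname{Spec}\ \mathcal O[\xi_\rho,\tau_{j,i}]\Big/\Big(\prod_\rho\xi_\rho-\pi,\ \ \tau_{j,i_j}-1\ \ (\mathbf e_j\notin\sigma)\Big),$$
*where $\rho$ runs over the vertical rays of $\sigma$. The map is given by*
$$t_j=\mu_j\tau_j,\qquad \mu_j=\prod_\rho\xi_\rho^{\rho_j}. \tag{2.1}$$
*In particular, the chart of $\sigma_*$ is $\operatorname{Spec}\mathcal O[\tau]$ with $t_j=\pi^{h_j}\tau_j$.*

*Proof.* Choose a concave function $\psi$ for $\Sigma$, normalized by $\psi(\mathbf e_j)=0$ for $0\le j\le l$. It vanishes on the boundary of the orthant. We have $\psi=\min_\sigma\psi_\sigma$, where $\psi_\sigma$ is the linear form agreeing with $\psi$ on $\sigma$. The coefficient $\psi_\sigma(\mathbf e_j)$ is zero if $\mathbf e_j\in\sigma$ and positive otherwise.

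On the larger orthant with coordinates $s_0$ and $s_{j,i}$, put
$$\tilde\psi(s)=\psi\big(s_0,\ \min_i s_{1,i},\ \dots,\ \min_i s_{l,i}\big).$$
This function is concave, and its domains of linearity correspond to the choices $(\sigma,(i_j))$. Such a domain is generated by two kinds of vectors:

- the vertical rays of $\sigma$, with the $j$-th coordinate repeated over the $j$-th block;
- the unit vectors of index $(j,i)$, omitting $(j,i_j)$ when $\mathbf e_j\notin\sigma$.

These vectors form a lattice basis because $\sigma$ is regular. The associated toric scheme over $\mathbb Z[t_0,t]$ therefore has the stated charts, with $t_0$ in place of $\pi$.

After replacing $\psi$ by a multiple, this scheme is the blow-up of the ideal spanned by the monomials whose exponents, viewed as linear forms, are at least $\tilde\psi$. Since $\tilde\psi$ vanishes on the boundary, the ideal contains a power of every variable. Now base change by $t_0\mapsto\pi$. The charts are flat over $\mathcal O$, so the result is still the blow-up. ∎

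### 2.3. A bilinear form

**Lemma 2.5.** *Let $I$ be a finite set containing $0$, and let $a\in(k^\times)^I$ satisfy $\sum a_i=0$. Then $\sum_i\delta_i\delta_i'/a_i$ is nondegenerate on $\{\delta\in k^I:\ \sum\delta_i=0,\ \delta_0=0\}$.*

*Proof.* The form is nondegenerate on $k^I$, and $a^\perp=\{\sum\delta_i=0\}$ contains $a$. Thus the radical of $a^\perp$ is $ka$. The equation $\delta_0=0$ defines a complement to it. ∎

## 3. The model $\mathcal X_0$ and its singular points

Let $N=pm$ with $p\nmid m$. Choose $\theta$ with $\theta^p=1+p$, and put $\varpi=\theta-1$. Then $v(\varpi)=1/p$, and $\kappa=p/\varpi^p$ is a unit with $\bar\kappa=1$. Let $K$ be a finite extension of $\mathbb Q_p(\theta)$.

### 3.1. Definition of $\mathcal X_0$

Put $y_i=x_i^m$, $s=\sum y_i$ and
$$\phi(y)=\frac{s^p-\sum y_i^p}{p}\in\mathbb Z[y].$$
We have
$$\partial\phi/\partial y_i=s^{p-1}-y_i^{p-1}. \tag{3.1}$$

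**Definition 3.1.** Let $\mathcal X_0\subset\mathbb P_{\mathcal O}(1,\dots,1,m)$, with coordinates $(x,w)$, be defined by
$$s=\varpi w,\qquad w^p=\kappa\,\phi(y).$$

This scheme avoids the vertex $x=0$ and is finite over $\mathbb P^{n+1}_{\mathcal O}$. Eliminating $w$ shows that its generic fibre is $X_N^n$. Its special fibre is
$$\sum x_i^m=0,\qquad w^p=\phi(x_0^m,\dots,x_{n+1}^m), \tag{3.2}$$
which is homeomorphic to $X_m^n$. Both fibres have dimension $n$, so $\mathcal X_0$ is a flat local complete intersection over $\mathcal O$.

### 3.2. The singular points

By (3.1), the Jacobian matrix of (3.2) has rows $(mx_i^{m-1})_i$ and $(mx_i^{m-1}y_i^{p-1})_i$, with zeros in the column of $w$. Its rank drops exactly when $y_i^{p-1}$ takes a single value on the indices with $x_i^{m-1}\neq0$. This proves the following.

**Lemma 3.2.** *If $m>1$, the singular points of (3.2) are those with $[y]\in\mathbb P^{n+1}(\mathbb F_p)$. If $m=1$, they are those with $[y]\in\mathbb P^{n+1}(\mathbb F_p)$ and all $y_i\ne0$. In both cases there are finitely many.*

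## 4. Reduction of the singular residue classes

### 4.1. Blowing up a singular point

In this subsection $K$ is arbitrary, and $t_1,\dots,t_l$ are blocks of variables as in 2.2. Fix positive integers $m_1,\dots,m_l$ and a positive common multiple $c$, and put $h_j=c/m_j$. The *weight* of a term $b\,t^\alpha$ is
$$\frac{\operatorname{ord}b}{c}+\sum_j\frac{|\alpha_j|}{m_j},$$
where $|\alpha_j|$ is its degree in $t_j$. We consider $f\in\mathcal O[[t]]$ satisfying three conditions.

- **(a)** Every term of $f$ has weight at least $1$.
- **(b)** The sum of the terms of weight $1$ reduces modulo $\pi$ to $\sum_j\Phi_j(t_j)$, where $\Phi_j$ is a non-zero form of degree $m_j$.
- **(c)** All $\Phi_j$ are nondegenerate, with at most one exception. The exceptional block consists of a single variable.

By (a), the series $f_*(\tau)=\pi^{-c}f(\pi^{h_1}\tau_1,\dots,\pi^{h_l}\tau_l)$ has integral coefficients tending to zero.

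**Proposition 4.1.** *Let $\mathcal X$ be flat and projective over $\mathcal O$, and let $P\in\mathcal X(k)$ have completed local ring $\mathcal O[[t]]/(f)$, with $f$ as above. Suppose that $h$ has an adapted subdivision. Then there is a blow-up $\mathcal X'\to\mathcal X$ with centre supported at $P$ that has the following properties.*

1. *The special fibre of $\mathcal X'$ has an open subscheme over $P$ isomorphic to $\{\bar f_*=0\}$. The completion of $\mathcal X'$ along it is defined by $f_*$.*
2. *At every other point over $P$, the scheme $\mathcal X'$ is strictly semistable.*

*Proof.* The ideal of Lemma 2.4 contains a power of $(\pi,t)$, so it defines a closed subscheme of $\mathcal X$ supported at $P$. Let $\mathcal X'$ be its blow-up. By flat base change, we may compute near the fibre over $P$ with the strict transform of $f=0$ in $\mathcal W\otimes_{\mathcal O[t]}\mathcal O[[t]]$. The chart of $\sigma_*$ gives assertion 1.

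Let $x$ be a point of $\mathcal W$ over $(\pi,t)$ that lies outside this chart. It lies in a chart belonging to some $\sigma\ne\sigma_*$. For a vertical ray put
$$\omega(\rho)=\min(c,\ m_1\rho_1,\dots,m_l\rho_l).$$
Since $\Sigma$ refines the star subdivision at $\rho_*$, there is $j_0\geq 1$ such that $\mathbf e_{j_0}\notin\sigma$ and $\omega(\rho)=m_{j_0}\rho_{j_0}$ for all vertical $\rho\in\sigma$. Put
$$\mu=\mu_{j_0}^{m_{j_0}}=\prod_\rho\xi_\rho^{\omega(\rho)} .$$
A monomial $\pi^et^\alpha$ of weight $W$ is divisible by $\xi_\rho$ to the order
$$e+\sum_j|\alpha_j|\rho_j\ \ge\ W\omega(\rho)+e\Big(1-\frac{\omega(\rho)}c\Big). \tag{4.1}$$
Hence $f'=f/\mu$ is regular on the chart.

Let $R$ be the set of $\rho$ with $\xi_\rho(x)=0$, and let $\mathfrak a=(\xi_\rho)_{\rho\in R}$. We make two observations.

- We have $t_{j_0}(x)=0$ and $\tau_{j_0}(x)\ne0$. Thus $R$ contains a ray with $\omega>0$.
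- We have $R\ne\{\rho_*\}$, since otherwise $x$ would lie in the chart of $\sigma_*$. The only vertical ray with $\omega=c$ is $\rho_*$, because $\sigma_*\in\Sigma$. Thus $R$ contains a ray with $\omega<c$.

By (4.1), every term of $f$ with $W>1$ or $e>0$ lies in $\mu\mathfrak a$. Therefore
$$f'\equiv\sum_j\frac{\mu_j^{m_j}}{\mu}\,\Phi_j(\tau_j)\pmod{\mathfrak a}. \tag{4.2}$$

Suppose that $f'(x)=0$. We claim that there is an index $j$ such that $\Phi_j$ is nondegenerate and both $\mu_j^{m_j}/\mu$ and $\tau_j$ are non-zero at $x$. If not, then $j_0$ is the exceptional index, and (4.2) gives $f'(x)=\Phi_{j_0}(1)\ne0$. This proves the claim.

For such $j$, choose $b$ with $(\partial_b\Phi_j)(\tau_j(x))\ne0$, and consider the $\mathcal O$-linear derivation
$$D=\mu_j\,\partial/\partial t_{j,b}.$$
If $\tau_{j,b}$ is a free coordinate of the chart, then $D=\partial/\partial\tau_{j,b}$. Otherwise $D=t_{j,b}\,\partial/\partial t_{j,b}$, which multiplies each coordinate of the chart by an integer. In both cases $D$ is regular on the chart, it preserves $\mathfrak a$, and $D\mu/\mu$ is an integer. From (4.2) and $f'(x)=0$ we obtain
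$$(Df')(x)=\frac{\mu_j^{m_j}}{\mu}(x)\cdot(\partial_b\Phi_j)(\tau_j(x))\ne0 .$$
Consequently $f'\notin\mathfrak m_x^2+\mathfrak a$. So $f'$ and the $\xi_\rho$ with $\rho\in R$ are part of a regular system of parameters at $x$.

It follows that $f'=0$ is the strict transform near $x$, that it is regular, and that $\pi=\prod\xi_\rho$ cuts out a reduced divisor with simple normal crossings on it.

Finally, the divisors $\xi_\rho=0$ descend to $\mathcal X'$. For $\rho\ne\mathbf e_0$ this is because they lie over $P$. The remaining one is the special fibre minus their sum. Hence the crossings are simple on $\mathcal X'$ itself. ∎

### 4.2. Calculation at a singular point of $\mathcal X_0$

We return to the notation of Section 3. Let $P$ be a singular point, and assume that it is $k$-rational. Let $I$ be the set of indices with $x_i(P)\ne0$, and let $J$ be its complement. Then $|I|\ge2$, and $J$ is empty if $m=1$. We renumber so that $0,n+1\in I$, and put $I'=I\setminus\{0,n+1\}$. In the chart $x_0=1$ we have $a_i:=y_i(P)\in\mathbb F_p$.

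We first choose a point of the generic fibre that reduces to $P$. For $0\le i\le n$ let $b_i\in\mathbb Z_p$ be the Teichmüller lift of $a_i$, and put $B=b_0+\dots+b_n$. This is a unit, since it reduces to $-a_{n+1}$. Assume that $K$ contains $\beta$ with $\beta^p=-B$.

Then $y^0=(b_0,\dots,b_n,\beta)$ satisfies $\sum(y_i^0)^p=0$ and reduces to $a$. The element $w_0=(B+\beta)/\varpi$ satisfies $w_0^p=\kappa\phi(y^0)$, so it is integral. In particular $\beta\equiv-B \pmod\varpi$, and hence
$$\beta^{p-1}\equiv1\pmod\varpi. \tag{4.3}$$

Since $p\nmid m$, we may use $y_i$ in place of $x_i$ as a formal coordinate for $i\in I$. Put
$$w=w_0+z,\qquad y_i=b_i+u_i\quad(i\in I').$$
The equation $s=\varpi w$ gives
$$y_{n+1}=\beta+\varpi z-\sum_{I'}u_i-\sum_Jx_i^m .$$
Thus the completed local ring at $P$ is $\mathcal O[[z,u,x_J]]/(f)$, where
$$f=(w_0+z)^p-w_0^p-\kappa\big(\phi(y)-\phi(y^0)\big).$$

Assume that $K$ contains $\epsilon,\gamma,\eta$ with
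$$\epsilon^{p-1}=-\varpi,\qquad\gamma^2=\eta^m=\epsilon^p .$$
We take the blocks $z$, $u$, $x_J$ with exponents $p$, $2$, $m$, omitting empty blocks, and we take $c=\operatorname{ord}\epsilon^p$. A scalar $b$ then has weight $(p-1)v(b)$. In particular $\varpi z$ has weight $1$. We compute $f$ modulo terms of weight greater than $1$.

First, $(w_0+z)^p-w_0^p\equiv z^p$, because $pz$ has weight $p-1+1/p$.

Next we expand $\phi$ at $y^0$. Each component of $y-y^0$ has weight at least $1/2$, so only the linear and quadratic Taylor terms contribute. By (3.1) and (4.3), the linear term is
$$
\begin{aligned}
&(\varpi w_0)^{p-1}\varpi z-\sum_{I'}u_i-\beta^{p-1}\Big(\varpi z-\sum_{I'}u_i-\sum_Jx_i^m\Big)\\
&\qquad\equiv-\varpi z+\sum_Jx_i^m+(\beta^{p-1}-1)\sum_{I'}u_i .
\end{aligned}
$$
The last summand has weight at least $(p-1)/p+1/2$. This bound equals $1$ for $p=2$ and exceeds $1$ for odd $p$.

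The quadratic term is congruent to a lift of $q_a(u)$, where $q_a$ is the quadratic Taylor term of $\bar\phi$ at $a$, evaluated at the vector
$$\delta_0=0,\qquad\delta_i=u_i\ (i\in I'),\qquad\delta_i=0\ (i\in J),\qquad\delta_{n+1}=-\sum_{I'} u_i .$$
Differentiating (3.1) and using $\sum\delta_i=0$, we find that the polar form of $q_a$ is $\sum_I\delta_i\delta_i'/a_i$. It is nondegenerate by Lemma 2.5.

Altogether,
$$f\equiv z^p+\varpi z-q_a(u)-\sum_Jx_i^m-(\beta^{p-1}-1)\sum_{I'}u_i .$$
We substitute $z=\epsilon Z$, $u_i=\gamma U_i$, $x_i=\eta X_i$ and divide by $\epsilon^p$. This differs from the substitution in 4.1 only by units. We have proved the following.

**Proposition 4.2.** *The series $f$ satisfies (a), (b) and (c), with $z$ as the exceptional block. The hypersurface $\bar f_*=0$ is*
$$\overline{\mathbf Z}_P:\quad Z^p-Z=q_a(U)+\sum_JX_i^m+\ell(U),$$
*where $\ell$ is a linear form, equal to zero for odd $p$. It is smooth, since the derivative of $Z^p-Z$ is $-1$.*

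For $p=2$ the form $\ell$ can be removed over $\bar k$ by translating $U$ and $Z$, because $q_a$ is nondegenerate.

### 4.3. Action of inertia and of $\mu_p^{n+1}$

Put $\lambda=\varpi\epsilon$, so that $v(\lambda)=1/(p-1)$. On the generic fibre we have
$$Z=(s-B-\beta)/\lambda. \tag{4.4}$$
Let $\mathbf Z_P$ be the set of points of $X_N^n(\overline{\mathbb Q}_p)$ that reduce to $P$ and at which $Z$, $U$ and $X$ are integral.

**Lemma 4.3.** *The inertia group of $\mathbb Q_p$ and the group $\mu_p^{n+1}$ preserve $\mathbf Z_P$. They act on $\overline{\mathbf Z}_P$ as follows.*

1. *An inertia element $\sigma$ acts by*
$$(Z,U,X)\mapsto\Big(\overline{\tfrac{\sigma\lambda}{\lambda}}\,Z+\overline{\tfrac{\sigma\beta-\beta}{\lambda}},\ \ \overline{\tfrac{\sigma\gamma}{\gamma}}\,U,\ \ \overline{\tfrac{\sigma\eta}{\eta}}\,X\Big).$$
2. *The automorphism $x_i\mapsto\zeta_ix_i$, with $\zeta_0=1$ and $\zeta_i^p=1$, fixes $U$ and $X$. It translates $Z$ by $\sum_ia_i\,\overline{(\zeta_i^m-1)/\lambda}$.*

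*Proof.* For $\zeta\in\mu_p$ we have $v(\zeta-1)\ge v(\lambda)>v(\gamma)$. Moreover $\sigma$ fixes the $b_i$, and $\sigma\beta/\beta\in\mu_p$. Both assertions follow by substitution in (4.4), in $U_i=(y_i-b_i)/\gamma$ and in $X_i=x_i/\eta$. ∎

### 4.4. Analysis of a singular point of corank at most one

Let $\mathcal X$ be as in Theorem 1.3, and let $P$ be a $k$-rational singular point of its special fibre. By flatness, the completed local ring at $P$ is defined by one equation $f$ in $n+1$ variables over $\mathcal O$.

Choose coordinates $(z,u)$ in which the Hessian with respect to $u$ is invertible. Here $z$ is a single variable in corank one, and is absent in corank zero. By Hensel's lemma we can solve $\partial f/\partial u=0$ for $u$. Translating $u$ by the solution gives
$$f=g(z)+\sum_{i\le j}u_iu_j\,f_{ij}(z,u), \tag{4.5}$$
where $Q(u)=\sum\bar f_{ij}(0)u_iu_j$ is nondegenerate.

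In corank zero, $g$ is a constant in $\pi\mathcal O$. It is non-zero because the generic fibre is smooth.

In corank one, $\bar g\ne0$ because the singularity is isolated. By Weierstrass preparation, $g$ is a unit times $\prod_{i=1}^r(z-\alpha_i)$, with all $\alpha_i$ of positive valuation. The $\alpha_i$ are distinct, since a multiple root would give a singular point of the generic fibre.

**Proposition 4.4.** *In corank zero, suppose that $\operatorname{ord}g$ is even. In corank one, suppose that all $\alpha_i$ lie in $K$ and that $\operatorname{ord}(\alpha_i-\alpha_j)$ is even for all $i\neq j$. Then finitely many blow-ups with centres over $P$ make $\mathcal X$ strictly semistable over $P$.*

*Proof.* We apply Proposition 4.1 with $l\le2$, so Lemma 2.3 supplies the subdivisions without enlarging $K$.

In corank zero take the single block $u$, with exponent $2$ and $c=\operatorname{ord}g$. Then $\bar f_*$ is $Q(U)$ plus a non-zero constant, and it defines a smooth hypersurface.

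In corank one we use induction on $r$, over all equations of the form (4.5) whose roots satisfy the hypothesis. If $r=1$, the point is smooth. Let $r\ge2$. Translate $z$ so that $\alpha_1=0$, and put $e=\min_i\operatorname{ord}\alpha_i$, a positive even integer. Take the blocks $z$ and $u$ with exponents $r$ and $2$, and put $c=re$. Conditions (a), (b) and (c) hold, and
$$\bar f_*=b\prod_{i=1}^r\big(Z-\overline{\alpha_i/\pi^e}\big)+Q(U),\qquad b\in k^\times .$$
The singular points of this hypersurface have $U=0$ and $Z$ a multiple root of the product.

Near such a point $f_*$ again has the form (4.5). Its roots are the $\alpha_i/\pi^e$ in one residue class, and their differences have even order. There are fewer than $r$ of them, because at least two residue classes occur. The induction hypothesis applies. ∎

## 5. The semistable models

### 5.1. Fermat hypersurfaces

*Proof of Theorem 1.1.* If $p\nmid N$, the equation of $X_N^n$ is smooth over $\mathbb Z_p$. Let $N=pm$ with $p\nmid m$. By Lemma 3.2 we can choose a finite extension $K$ over which the assumptions of 4.2 hold at every singular point.

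All points at which three blocks occur have the same vector
$$h=(\operatorname{ord}\epsilon,\operatorname{ord}\gamma,\operatorname{ord}\eta).$$
Choose $\nu$ for this vector as in Lemma 2.3, and replace $K$ by a totally ramified extension of degree $\nu$. This replaces $h$ by $\nu h$. At the other singular points at most two blocks occur. Thus an adapted subdivision now exists at every singular point.

Apply Proposition 4.1 at each of them. By Proposition 4.2 the resulting scheme is smooth along each $\overline{\mathbf Z}_P$, so it is strictly semistable everywhere. It is projective, and its generic fibre is unchanged.

Suppose now that $N=p$ is odd, and take $K=\mathbb Q_p(\theta,\pi)$ as in the statement. The equations for $\varpi$ and $\pi$ are Eisenstein, so $K$ has degree $2p(p-1)$ and $\pi$ is a uniformizer. The singular points are $\mathbb F_p$-rational. Since
$$\mathbb Z_p^\times=\mu_{p-1}\times(1+p)^{\mathbb Z_p},$$
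every unit of $\mathbb Z_p$ has a $p$-th root in $\mathbb Q_p(\theta)$. So each $\beta$ can be chosen in $K$. We may take $\epsilon=\pi^2$, $\gamma=\pi^p$ and $\eta=\pi^{2p}$. Only the blocks $z$ and $u$ occur, so no further extension is needed. ∎

### 5.2. Klein hypersurfaces

*Proof of Theorem 1.3.* Enlarge $K$ so that the singular points and all the roots in 4.4 are rational. After a further ramified quadratic extension, Proposition 4.4 applies at every singular point. ∎

*Proof of Theorem 1.2(1).* Write the equation as $F=\sum M_i$, where $M_i=x_i^{d-1}x_{i+1}$ and indices are taken modulo $n+2$. At a singular point, in any characteristic, we have
$$(d-1)x_i^{d-2}x_{i+1}+x_{i-1}^{d-1}=0\quad\text{for all }i .$$
Since $d\ge3$, the condition $x_{i-1}\neq0$ forces $x_i\ne0$. Hence all coordinates are non-zero, and $M_{i-1}=(1-d)M_i$. This gives $(1-d)^{n+2}=1$, which is impossible in characteristic zero. So the generic fibre is smooth.

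Let $A$ be the exponent matrix of the $M_i$, so that $(A\delta)_i=(d-1)\delta_i+\delta_{i+1}$. Its determinant is a non-zero integer, so $x\mapsto(M_i)$ is an isogeny of tori. At singular points the vector $(M_i)$ lies on a fixed line. Therefore there are only finitely many singular points in characteristic $p$.

At such a point,
$$\big(x_ix_j\,\partial_i\partial_jF\big)=A^{\mathsf T}\operatorname{diag}(M_i)\,A .$$
The kernel of $A$ modulo $p$ has dimension at most one, so this matrix has rank at least $n$. By Euler's formula, $x$ lies in the kernel of the Hessian of $F$. Hence the Hessian in the chart $x_0=1$ has the same rank, and its corank is at most one. Theorem 1.3 applies. ∎

### 5.3. Cyclic quotients of Fermat hypersurfaces

Let $a=(a_i)$ be as in Theorem 1.2(2). Let $M_0\subset\mathbb Z^{n+2}$ be the lattice of vectors with sum zero, and put $M=M_0+\mathbb Z\cdot a/N$. In the torus with character lattice $M$, the equation $\sum y_i/y_0=0$ defines the cover $w^N=\prod y_i^{a_i}$.

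Choose any regular projective fan refining the normal fan of the Newton simplex of this equation. Let $\mathcal Y$ be the closure of the hypersurface in the associated toric scheme over $\mathbb Z_p$. The compactifications in Theorem 1.2(2) are the generic fibres of these schemes.

*Proof of Theorem 1.2(2).* Since each $a_i$ is prime to $N$, an element of $M$ with a zero coordinate belongs to $M_0$. Hence every proper face of the Newton simplex is unimodular for $M$. On each boundary orbit, the equation of $\mathcal Y$ is therefore a monomial times $1+t_1+\dots+t_j$ in suitable torus coordinates, with $j\ge0$. So $\mathcal Y$ is smooth over $\mathbb Z_p$ along the boundary.

Inside the torus, the cover is étale over the hyperplane wherever $N$ is invertible. Suppose that $p\mid N$, and work in the chart $y_0=1$. The singular points of the special fibre lie over the critical points of $G=\prod y_i^{a_i}$ on the hyperplane. The only critical point is $y=a/a_0$. The Hessian of $G$ there is
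$$-a_0^2\,G(a/a_0)\sum_i\delta_i\delta_i'/a_i,$$
which is nondegenerate by Lemma 2.5. Thus $w^N-G$ has finitely many singular points, each of corank at most one. Theorem 1.3 applies. ∎

### 5.4. Surfaces

We use Artin's theorem on simultaneous resolution [A, Theorems 1 and 2]. Suppose that a flat proper $\mathcal O$-scheme has smooth generic fibre, and that its special fibre is a surface with only rational double points. Then, after a finite extension of $K$, the generic fibre extends to a smooth proper algebraic space.

An isolated surface singularity in three-space with Hessian of rank at least two is a rational double point of type $A$. This covers the singularities in 5.2 for $n=2$. By 4.2 it also covers those of $\mathcal X_0$ for $n=2$ and $m=1$. We obtain the following.

**Corollary 5.1.** *Every Fermat surface of prime degree, and every Klein surface of degree at least $3$, has potentially good reduction at every prime in the category of algebraic spaces.*

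### 5.5. Numerical data

The number of points of $\mathbb P^{r-1}(\mathbb F_p)$ with all coordinates non-zero and coordinate sum zero is $\big((p-1)^{r-1}+(-1)^r\big)/p$. Hence the number of hypersurfaces $\overline{\mathbf Z}_P$ with $|I|=r$ in the reduction of $X_{pm}^n$ is
$$\binom{n+2}{r}\,m^{r-1}\,\frac{(p-1)^{r-1}+(-1)^r}{p}.$$
Here $2\le r\le n+2$ if $m>1$, and $r=n+2$ if $m=1$. Table 1 lists some examples, with equations written over $\overline{\mathbb F}_p$.

| Variety | $p$ | Equation of $\overline{\mathbf Z}_P$ | Number |
|---|---|---|---|
| cubic threefold | 3 | $Z^3-Z=U_1^2+U_2^2+U_3^2$ | 5 |
| quintic threefold | 5 | $Z^5-Z=U_1^2+U_2^2+U_3^2$ | 51 |
| sextic surface | 2 | $Z^2-Z=U_1U_2$ | 27 |
| sextic surface | 2 | $Z^2-Z=X_1^3+X_2^3$ | 18 |

Table 1: Artin–Schreier components of some Fermat hypersurfaces.

## References

[A] M. Artin, *Algebraic construction of Brieskorn's resolutions*, J. Algebra 29 (1974).

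[CS] N. Chen and D. Stapleton, *Rational endomorphisms of Fano hypersurfaces*, arXiv:2103.12207.

[CMc] R. Coleman and W. McCallum, *Stable reduction of Fermat curves and Jacobi sum Hecke characters*, J. reine angew. Math. 385 (1988).

[CMu] R. Coleman and K. McMurdy, *Stable reduction of $X_0(p^3)$*, Algebra Number Theory 4 (2010).

[CP] V. Cossart and O. Piltant, *Resolution of singularities of arithmetical threefolds*, J. Algebra 529 (2019).

[CLS] D. Cox, J. Little and H. Schenck, *Toric Varieties*, Graduate Studies in Mathematics 124, AMS, 2011.

[CuM] C. Curilla and J. S. Müller, *The minimal regular model of a Fermat curve of odd squarefree exponent and its dualizing sheaf*, arXiv:1605.04548.

[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).

[DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969).

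[DDMM] T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, *Arithmetic of hyperelliptic curves over local fields*, Math. Ann. 385 (2023).

[HK] D. Helm and E. Katz, *Monodromy filtrations and the topology of tropical varieties*, Canad. J. Math. 64 (2012).

[KKMS] G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, *Toroidal Embeddings I*, Lecture Notes in Mathematics 339, Springer, 1973.

[Ko] J. Kollár, *Nonrational hypersurfaces*, J. Amer. Math. Soc. 8 (1995).

[Mo] S. Mori, *On a generalization of complete intersections*, J. Math. Kyoto Univ. 15 (1975).

[Ts] T. Tsushima, *Elementary computation of the stable reduction of the Drinfeld modular curve $X(\pi^2)$*, arXiv preprint, 2011.
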